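\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\title[Intersections of two quadrics of index $4$]{Intersections of two quadrics of index $4$ over $C_2$ fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\Fpb}{\overline{\F}_p}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\disc}{disc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
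\numberwithin{equation}{section}

\begin{document}
\maketitle

\subsection*{Abstract}
We show that the function field of any surface over an algebraically closed field, of any characteristic, carries infinitely many quartic del Pezzo surfaces whose closed points all have degree divisible by $4$. We also construct smooth intersections of two quadrics in $\PP^5$ with this property, over $C_2$ fields of every characteristic other than $2$. It follows that the $C_2$ condition forces a quadratic point on a smooth intersection of two quadrics in $\PP^n$, or even a zero-cycle of degree $2$, exactly when $n\geq 6$.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The index of a variety is the greatest common divisor of the degrees of its closed points. For a smooth complete intersection of two quadrics $X\subset\PP^n$ it divides $4$. One would like to know which fields force it to be smaller, and which force $X$ to have a quadratic point.

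We consider this problem over $C_2$ fields. For $n=4$, where $X$ is a quartic del Pezzo surface, Creutz and Viray \cite[Section~1]{CV23} and Colliot-Th\'el\`ene \cite[Remarque~3.12]{CT24} asked whether a quadratic point always exists over such a field. Building on examples over $\Q$ from \cite{CV25}, Navone, Santicola, Shaw and Zhang \cite[Theorem~1.1]{NSSZ26} found infinitely many counterexamples over $\F_p(t)$ for each odd $p$. Their surfaces have index $2$, so they acquire quadratic points over extensions of odd degree. Surfaces of index $4$ were known over $C_3$ fields \cite[Theorem~7.6]{CV23}. Our first result produces them over $C_2$ fields, such as $\Fpb(x,y)$ for every $p$ and $\mathbb{C}(x,y)$.

\begin{theorem}\label{thm:surfaces}
Let $k$ be an algebraically closed field, and let $K/k$ be a finitely generated extension of transcendence degree at least $2$. Then there are infinitely many pairwise non-isomorphic quartic del Pezzo surfaces of index $4$ over $K$.
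\end{theorem}

Characteristic $2$ is allowed, although over global fields of characteristic $2$ quadratic points always exist \cite[Theorem~1.2(3)]{CV23}. Function fields of surfaces over $k$ are $C_2$ by the Tsen--Lang theorem, and two quadratic forms in five variables over a $C_1$ field have a common zero. This gives:

\begin{corollary}
Let $p$ be a prime or $0$, and let $i\geq 0$. Some $C_i$ field of characteristic $p$ carries a quartic del Pezzo surface of index $4$ if and only if $i\geq 2$.
\end{corollary}

For $n\geq 5$, quadratic points always exist over global fields (\cite[Theorem~1.2(2)]{CV23}, \cite[Th\'eor\`eme~1.5]{CT24}). Our second result shows that over $C_2$ fields the index can still be $4$ when $n=5$.

\begin{theorem}\label{thm:threefolds}
Let $k$ be an algebraically closed field of characteristic different from $2$ and of infinite transcendence degree over its prime field, for example $k=\mathbb{C}$. There exist a surface over $k$, with function field $K$, and a smooth complete intersection of two quadrics $X\subset \PP^5_K$ of index $4$.
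\end{theorem}

The dimension cannot be raised further, so the problem is settled for all $n$:

\begin{corollary}\label{cor:range}
For $n\geq 3$ the following are equivalent:
\begin{enumerate}
\item every smooth complete intersection of two quadrics in $\PP^n$ over a $C_2$ field has a quadratic point;
\item every such variety has index dividing $2$;
\item $n\geq 6$.
\end{enumerate}
\end{corollary}

Neither theorem can hold over $\F_p(t)$, where the index divides $2$ for all $n\geq 4$ (\cite[Corollary~6.5]{CV23}, \cite[Theorem~1.4]{Tia25}), and our obstructions differ from the Brauer--Manin obstruction used in \cite{CV25,NSSZ26}. For Theorem~\ref{thm:surfaces} we read off the index from the cycles on a complete intersection in a product of projective spaces. This idea is due to Ottem (see the remarks in \cite[Section~7]{CV23}), who combined it with the Lefschetz hyperplane theorem. Over a two-dimensional base the cycles lie in the middle cohomology, so we need a Noether--Lefschetz theorem over $\Fpb$. We prove it by Katz's method of moments \cite{Kat04} and Chebotarev's theorem, in the spirit of \cite{dJK00}.

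For Theorem~\ref{thm:threefolds} we work over the function field of a genus $2$ curve $B$, with a threefold whose discriminant curve $C$ is a quadratic twist of $B$. A zero-cycle of degree $2$ on the threefold yields a zero-cycle on $B\times C$, and we show that its two projections are incompatible.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} collects elementary facts about the index. Section~\ref{sec:four} constructs a quartic del Pezzo surface of index $4$ over $\Fpb(x,y)$, and Section~\ref{sec:five} constructs the threefolds. The results above are deduced in Section~\ref{sec:proofs}. Section~\ref{sec:choice} explains the choice of examples and lists the cases that we leave open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $\ind(X)$ for the index of a variety $X$, and $\overline{X}$ for its base change to an algebraic closure. A \textbf{quadratic point} is a closed point of degree at most $2$. Cohomology is \'etale cohomology.

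\subsection{The index}

\begin{lemma}\label{lem:special}
Let $\OO$ be a valuation ring, and let $\mathcal{Y}\subset\PP^n_\OO$ be defined by finitely many forms. The index of the special fibre of $\mathcal{Y}$ divides the index of the generic fibre.
\end{lemma}

\begin{proof}
The Hilbert scheme of $d$ points of $\mathcal{Y}$ is proper over $\OO$. Hence a closed point of degree $d$ on the generic fibre specialises to a subscheme of length $d$ of the special fibre.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $X\subset\PP^n_K$ be a smooth complete intersection of two quadrics, with $n\geq 3$.
\begin{enumerate}
\item $X$ has a quadratic point if and only if some quadric over $K$ in its pencil contains a $K$-line.
\item $\ind(X)$ divides $4$. It is unchanged by extensions of odd degree and by finitely generated purely transcendental extensions.
\item If $\operatorname{char}K\neq 2$ and $\ind(X)\neq 4$, then $X$ has a quadratic point over an extension of $K$ of odd degree.
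\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is well known; compare \cite[Proposition~4.4]{CV23}. A quadratic point gives a subscheme of length $2$ of $X$, and the two equations of $X$ are linearly dependent on the line it spans. Conversely, a $K$-line on one quadric of the pencil meets any other in a quadratic point.

For (2), the square of the hyperplane class has degree $4$, so $X$ has a zero-cycle of degree $4$. For a finite extension $K'/K$ we have $\ind(X_{K'})\mid\ind(X)\mid [K':K]\ind(X_{K'})$. The transcendental case follows from Lemma~\ref{lem:special}.

For (3), pass to the perfect closure of $K$ and then to the fixed field of a Sylow $2$-subgroup of its absolute Galois group. The resulting field is a union of extensions of odd degree. Over it the degree of every closed point is a power of $2$, and not all these degrees are divisible by $4$.
\end{proof}

\subsection{Quartic del Pezzo surfaces}
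The pencil of a quartic del Pezzo surface $X$ over $K$ has five singular members over $\overline{K}$. They are the zeros of the determinant, or of the half-discriminant in characteristic $2$ (see \cite{DD18}). We write $\mu(X)$ for the corresponding $\overline{K}$-point of $M_{0,5}/S_5$, the moduli space of five unordered points on a line. It depends only on the isomorphism class of $X$. Over an algebraically closed field it takes every value.

\section{Existence for \texorpdfstring{$n=4$}{n=4}}\label{sec:four}

Fix two distinct primes $p$ and $\ell$.

\subsection{The family of fourfolds}
Let $h$ and $H$ be the hyperplane classes of the two factors of $\PP^2\times\PP^4$. Over $\Fpb$, fix a general hypersurface $Y\subset\PP^2\times\PP^4$ of bidegree $(1,2)$. It is smooth, all its fibres over $\PP^2$ are quadrics, and the general fibre is smooth. Let $U$ be the dense open subset of the affine space of forms $u$ of bidegree $(3,2)$ for which
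\[
\XX_u:=Y\cap\{u=0\}
\]
is a smooth fourfold. We regard $Y$ and $U$ as defined over a sufficiently large finite field, and $\F_q$ denotes a finite extension of that field.

The class of $\XX_u$ is $(h+2H)(3h+2H)=3h^2+8hH+4H^2$. So on $\XX_u$ we have
\begin{equation}\label{eq:numbers}
H^4=3,\qquad hH^3=8,\qquad h^2H^2=4,\qquad h^3=0.
\end{equation}
In particular the intersection form is non-degenerate on the span of $H^2,hH,h^2$ in $H^4(\overline{\XX}_u,\Q_\ell(2))$. The orthogonal complements of these spans form a lisse sheaf on $U$, pure of weight $0$. We view it as a representation $\pi_1(U)\to \mathrm{O}(V)$.

We shall use two standard facts about a smooth complete intersection of ample divisors $D_j$ in $\PP^2\times\PP^4$. Its cohomology below the middle degree is that of $\PP^2\times\PP^4$. Its Euler characteristic is the coefficient of $h^2H^4$ in
\begin{equation}\label{eq:euler}
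(1+h)^3(1+H)^5\prod_j\frac{D_j}{1+D_j}.
\end{equation}
The first fact, Poincar\'e duality and the Weil conjectures give, for $u\in U(\F_q)$,
\begin{equation}\label{eq:counts}
\begin{aligned}
\#\XX_u(\F_q)&=q^4+2q^3+3q^2+2q+1+q^2\Tr(\Fr_u\mid V),\\
\#Y(\F_q)&=q^5+2q^4+3q^3+O(q^{5/2}).
\end{aligned}
\end{equation}

\subsection{The obstruction on \texorpdfstring{$\XX_u$}{the fourfold}}

\begin{lemma}\label{lem:numerical}
Let $u\in U(\Fpb)$. Suppose that the class of every cycle of codimension $2$ on $\XX_u$ lies in the $\Q_\ell$-span of $H^2,hH,h^2$. Then the generic fibre of $\XX_u\to\PP^2_{\Fpb}$ has no zero-cycle of degree $2$.
\end{lemma}

\begin{proof}
The closure of such a zero-cycle is a cycle $Z$ with $Z\cdot h^2=2$. Write its class as $aH^2+bhH+ch^2$, and consider the integers $m=Z\cdot hH$ and $m'=Z\cdot H^2$. By \eqref{eq:numbers},
\[
2=4a,\qquad m=8a+4b,\qquad m'=3a+8b+4c.
\]
Therefore
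\[
Z\cdot Z=am'+bm+2c=m'-2m+4+\frac{m^2-3}{4}.
\]
This is not an integer, which is impossible on a smooth projective variety.
\end{proof}

\subsection{Existence of \texorpdfstring{$\XX_u$}{the fourfold}}
To find $u$ as in Lemma~\ref{lem:numerical}, we determine the monodromy of $V$.

\begin{lemma}\label{lem:infinite}
The dimension of $V$ is even and at least $54$, and the image of $\pi_1(U)$ in $\mathrm{O}(V)$ is infinite.
\end{lemma}

\begin{proof}
The Euler characteristic of $\XX_u$ is $9+\dim V$. Modulo $2$, the series \eqref{eq:euler} for $\XX_u$ is $h^2(1+h)(1+H)^5$, in which $h^2H^4$ has coefficient $5$. So $\dim V$ is even.

Choose general forms $u_1,u_2,u_\infty$ of bidegrees $(1,1)$, $(2,1)$, $(3,2)$, defined over some $\F_q$. By Bertini's theorem they cut out a divisor with simple normal crossings on $Y$. Put
\[
Y_i=Y\cap\{u_i=0\},\qquad Y_{12}=Y_1\cap Y_2,\qquad S=Y_{12}\cap\{u_\infty=0\}.
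\]
For the threefold $Y_{12}$, formula \eqref{eq:euler} gives Euler characteristic $-48$. Its other Betti numbers being $1,0,2,2,0,1$, we get $b_3(Y_{12})=54$.

Consider the hypersurface $u_1u_2=\pi u_\infty$ in $Y\times\Spec\F_q[[\pi]]$. Its generic fibre is smooth, and it has ordinary double points along $S$ in the special fibre. Blowing up the component $Y_1$ of the special fibre gives a strictly semistable model. The new special fibre consists of $\mathrm{Bl}_SY_1$ and $Y_2$, meeting along $Y_{12}$. Both components have $b_3=0$, because $b_3(Y_i)=b_1(S)=0$.

The weight spectral sequence \cite{RZ82,Sai03} converges to the cohomology of the geometric generic fibre, and it degenerates at $E_2$ by weights. Here $E_1^{0,3}=0$ and $E_1^{i,j}=0$ for $i\geq2$, so $E_\infty^{1,3}=E_1^{1,3}=H^3(\overline{Y}_{12},\Q_\ell)$. Thus a lift of geometric Frobenius to the Galois group of $\F_q(\!(\pi)\!)$ has at least $54$ eigenvalues of absolute value $q^{-1/2}$ on $V$. This proves the remaining assertions.
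\end{proof}

\begin{lemma}\label{lem:big}
The Zariski closure $G$ of the image of $\pi_1(\overline{U})$ in $\mathrm{O}(V)$ contains $\mathrm{SO}(V)$.
\end{lemma}

\begin{proof}
Following \cite{Kat04}, we bound the fourth moment. By taking products of linear forms, one sees that any three distinct points of $\PP^2\times\PP^4$ impose independent conditions on forms of bidegree $(3,2)$. The same holds for four distinct points, unless they lie on a line in one fibre over $\PP^2$.

Choose a form $u$ of bidegree $(3,2)$ over $\F_q$ uniformly at random. For $z\in Y(\F_q)$ put $\xi_z=\mathbf{1}_{u(z)=0}-1/q$. These variables have mean zero, and any three are independent. Expand the expectation of $(\sum_z\xi_z)^4$ as a sum over quadruples of points. Only the following contribute.
\begin{itemize}
\item Quadruples made of two distinct points, each repeated twice. Since $\#Y(\F_q)=q^5+O(q^4)$, they contribute $3q^8+O(q^7)$.
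\item Quadruples made of a single point. They contribute $O(q^4)$.
\item Quadruples of distinct collinear points in one fibre. A fibre has $O(q^3)$ points, so there are $O(q^2\cdot q^6\cdot q^2)$ of them. Each contributes $O(q^{-3})$, by the independence of three of the variables.
\end{itemize}
The expectation is therefore $3q^8+O(q^7)$. If $u\in U(\F_q)$, then \eqref{eq:counts} shows that $\Tr(\Fr_u\mid V)$ is rational and equal to $q^{-2}\sum_z\xi_z+O(q^{-1/2})$. Hence
\begin{equation}\label{eq:moment}
\limsup_{q\to\infty}\frac{1}{\#U(\F_q)}\sum_{u\in U(\F_q)}\Tr(\Fr_u\mid V)^4\leq 3.
\end{equation}

Since $V$ is pure, $G$ is reductive \cite[3.4.1(iii)]{Del80}. By the trace formula and \cite[3.3.1]{Del80}, the average in \eqref{eq:moment} is the trace of $\Fr_q$ on $(V^{\otimes4})^G$, up to $O(q^{-1/2})$. The eigenvalues on this space have absolute value $1$, so the upper limit in \eqref{eq:moment} is its dimension. Thus $\dim\operatorname{End}_G(V\otimes V)\leq 3$.

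Extend scalars to $\overline{\Q}_\ell$. The three summands of $V\otimes V=\mathbf{1}\oplus \operatorname{Sym}^2_0V\oplus\Lambda^2V$ must then be irreducible and pairwise non-isomorphic. So $V$ is irreducible, and $\operatorname{Lie}G\subset\mathfrak{so}(V)\cong\Lambda^2V$ is either $0$ or $\mathfrak{so}(V)$; this is Larsen's alternative. In the first case $G$ is finite with centraliser $\{\pm1\}$ in $\mathrm{O}(V)$, so its normaliser is finite. The normaliser contains the image of $\pi_1(U)$, contrary to Lemma~\ref{lem:infinite}.
\end{proof}

\begin{proposition}\label{prop:Fp}
There exists $u\in U(\Fpb)$ such that the generic fibre of $\XX_u\to\PP^2_{\Fpb}$ is a quartic del Pezzo surface of index $4$, and such that two smooth closed fibres have different invariants $\mu$.
\end{proposition}

\begin{proof}
Fix two points of $\PP^2$ over which $Y$ has smooth fibres. The restrictions of $u$ to these fibres can be prescribed arbitrarily, and all smooth quadrics in $\PP^4$ over $\Fpb$ are projectively equivalent. So after shrinking $U$ we may assume that the two corresponding fibres of every $\XX_u$ are smooth surfaces with different invariants $\mu$. Shrinking $U$ does not change the image of $\pi_1(U)$.

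Only finitely many roots of unity have degree at most $\dim V$ over $\Q_\ell$. Let $m$ be a common multiple of their orders. As $\dim V$ is even, the function $g\mapsto\det(g^m-1)$ does not vanish identically on $\mathrm{SO}(V)$. By Lemma~\ref{lem:big}, it is non-zero on a non-empty open subset of $\pi_1(U)$, stable under conjugation. By Chebotarev's density theorem, this subset contains the Frobenius class of a closed point $u$ of $U$.

No eigenvalue of $\Fr_u$ on $V$ is then a root of unity. The class of any cycle on $\overline{\XX}_u$ is fixed by a power of $\Fr_u$, so its component in $V$ is zero. We conclude by Lemmas~\ref{lem:numerical} and~\ref{lem:basic}(2).
\end{proof}

\section{Existence for \texorpdfstring{$n=5$}{n=5}}\label{sec:five}

In this section all fields have characteristic different from $2$.

Let $M$ be the $\F_2$-vector space of subsets of $\{1,\dots,6\}$ of even size, modulo complements. It carries the pairing $\langle m,m'\rangle=\#(m\cap m')\bmod 2$, and its non-zero elements are the fifteen pairs $ij$. Put $e_1=0$ and $e_i=1i$ for $i\geq 2$. Let
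\[
\Delta=\{1,\ (12)(34),\ (34)(56),\ (12)(56)\}\subset S_6.
\]

\begin{lemma}\label{lem:omega}
We have $\sum_ie_i=0$, $\sum_{i<j}\langle e_i,e_j\rangle=0$, and $\sum_i\langle e_i,m\rangle e_i=m$ for all $m\in M$. Moreover there is a self-adjoint endomorphism $\omega$ of $M$, commuting with $\Delta$, such that
\[
\omega^2+\omega+1=0\qquad\text{and}\qquad\sum_{i<j}\langle\omega e_i,\omega e_j\rangle=1.
\]
\end{lemma}

\begin{proof}
The vectors $e_2,\dots,e_6$ span $M$, and their sum being zero is the only relation between them. Any two distinct ones pair to $1$. This gives the first three identities.

Let $\omega$ send $e_2,\dots,e_6$ to $34,25,26,36,45$, whose sum is also zero. It permutes the non-zero vectors in the cycles
\[
(12,34,56),\quad(13,25,46),\quad(14,26,35),\quad(15,36,24),\quad(16,45,23).
\]
The group $\Delta$ preserves this set of cycles, so it commutes with $\omega$. Each cycle is a partition of $\{1,\dots,6\}$. Hence $\omega^2+\omega+1=0$ and $\langle m,\omega m\rangle=0$ for all $m$, and the latter implies that $\omega$ is self-adjoint. Finally, $34,25,26,36,45$ are the edges of a pentagon, so exactly five of their ten mutual pairings equal $1$.
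\end{proof}

\subsection{The threefold}
Let $F$ be a field and let $\gamma,\delta\in F^\times$. Let $f\in F[t]$ be monic and separable of degree $6$, with roots $\theta_1,\dots,\theta_6$ permuted by Galois through $\Delta$. Consider the genus $2$ curves
\[
B:\ y^2=\gamma f(t),\qquad C:\ y^2=\delta f(t),
\]
with Jacobians $J_B$ and $J_C$. On either curve let $W_i=(\theta_i,0)$. Sending $ij$ to $W_i-W_j$ identifies $M$ with both $J_B[2]$ and $J_C[2]$, and our pairing with the Weil pairing. We obtain Kummer maps $\kappa_B\colon J_B(F)\to H^1(F,M)$ and $\kappa_C\colon J_C(F)\to H^1(F,M)$.

Let $\Theta\in H^1(F,M)$ be the class of the cocycle $\sigma\mapsto e_{\sigma(1)}$. On both curves it is the class of the torsor of theta characteristics. Put
\[
R(F):=\omega\,\kappa_B(J_B(F))+\kappa_C(J_C(F))\subset H^1(F,M).
\]
We shall impose two conditions:
\begin{equation}\label{eq:cond}
\omega\Theta\in\kappa_B(J_B(F)),\qquad\Theta\notin R(F).
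\end{equation}

Until the end of Section~\ref{sec:obstruction}, we assume that $F$ is a perfect $C_1$ field and that \eqref{eq:cond} holds. Then $F$ has cohomological dimension at most $1$. In particular, over finite extensions of $F$ every point of a Jacobian is represented by a line bundle. From \eqref{eq:cond} and $\Theta=\omega\Theta+\omega^2\Theta$ we get
\begin{equation}\label{eq:cons}
\omega^2\Theta\in R(F),\qquad\omega\Theta\notin R(F).
\end{equation}

\begin{lemma}\label{lem:even}
Every divisor on $B$ has even degree, and $f$ is a product of three irreducible quadratics.
\end{lemma}

\begin{proof}
Suppose $B$ has a divisor of odd degree. As the canonical class $K_B$ has degree $2$, it then has a divisor $L$ of degree $1$. This gives $\kappa_B(K_B-2L)=\Theta$, so $\omega\Theta\in R(F)$, contrary to \eqref{eq:cons}. If $f$ had a root in $F$, there would be a rational theta characteristic, and $\Theta$ would be zero.
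\end{proof}

Let $K=F(B)$ and $E=F[t]/(f)$, let $\theta\in E$ be the image of $t$, and put $E_K=E\otimes_FK$. Choose $N\in J_B(F)$ with $\kappa_B(N)=\omega\Theta$. There is $P_1\in J_B(\overline{F})$ with $2P_1=N$ and $\sigma P_1-P_1=\omega e_{\sigma(1)}$ for all $\sigma$. Put $P_i=P_1+\omega e_i$. Since $\sigma e_i=e_{\sigma(i)}+e_{\sigma(1)}$, we have
\[
\sigma P_i=P_{\sigma(i)},\qquad 2P_i=N,\qquad \textstyle\sum_iP_i=3N.
\]
So the $P_i$ define a line bundle $\mathcal{P}$ on $B_E$ with norm $N^{\otimes3}$, and we may choose an isomorphism $\mathcal{P}^{\otimes2}\cong N_E$.

After trivialising $\mathcal{P}$ and $N$ at the generic points, this isomorphism is multiplication by some $\epsilon\in E_K^\times$. Define a pencil of quadratic forms on the six-dimensional $K$-vector space $E_K$ by
\[
Q_t(z):=\Tr_{E_K/K}\bigl(\epsilon(t-\theta)z^2\bigr),
\]
and let $X\subset\PP^5_K$ be its base locus. In the power basis, $\det Q_t=\disc(f)\Nm(\epsilon)f(t)$. This is separable of degree $6$, so $X$ is a smooth complete intersection.

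As $\mathcal{P}$ has norm $N^{\otimes3}$, the divisor of $\Nm(\epsilon)$ is twice a principal divisor. Thus $\Nm(\epsilon)\in F^\times K^{\times2}$. The norm $E^\times\to F^\times$ is surjective because $F$ is $C_1$. We may therefore rescale the isomorphism $\mathcal{P}^{\otimes2}\cong N_E$ by an element of $E^\times$ so that
\begin{equation}\label{eq:disc}
-\det Q_t\in\delta f(t)\,K^{\times2}.
\end{equation}
We fix such a choice.

\subsection{The obstruction on \texorpdfstring{$B\times C$}{B x C}}\label{sec:obstruction}
For a line bundle $L$, write $c(L)$ for its first Chern class modulo $2$. We identify $H^1(\overline{B},\Z/2)$ and $H^1(\overline{C},\Z/2)$ with $M$. The Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{eq:HS}
0\to H^1(F,M)\to H^2(B,\Z/2)\to H^2(\overline{B},\Z/2)=\Z/2,
\end{equation}
and likewise for $C$. If $L$ has even degree, then $c(L)$ lies in $H^1(F,M)$ and is the class of the torsor of square roots of $L$. So $c$ is the Kummer map in degree $0$, and $c(K_B)=c(K_C)=\Theta$.

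\begin{lemma}\label{lem:b}
There is a class $b\in H^2(B\times C,\Z/2)$ with the following properties.
\begin{enumerate}
\item Let $\Omega/K$ be a field extension and let $(t,y)\in C(\Omega)$ be a non-Weierstrass point, possibly at infinity. If the quadric $Q_t=0$ contains an $\Omega$-line, then $b$ vanishes on the resulting $\Omega$-point of $B\times C$.
\item The K\"unneth decomposition of its image in $H^2(\overline{B}\times\overline{C},\Z/2)$ is
\[
\overline{b}=[\mathrm{pt}]\otimes1+\sum_i\omega e_i\otimes e_i+1\otimes[\mathrm{pt}].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=(\theta,0)\in C(E)$. The bundle $K_C$ is the pullback of $\OO_{\PP^1}(1)$, and its section $t-\theta$ gives an isomorphism $\OO(2W)\cong K_C$ over $E$. Hence $\mathcal{P}\boxtimes\OO(W)$ is a square root of $N\boxtimes K_C$ on $(B\times C)_E$. Let $\mathcal{E}$ be its direct image on $B\times C$. This bundle has rank $6$, and the trace of the square is a non-degenerate quadratic form on it with values in $N\boxtimes K_C$. At a point as in (1), this form is similar to $Q_t$.

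By \eqref{eq:disc}, the signed discriminant of the form is a square at the generic point of $B\times C$. So its discriminant double cover, being \'etale, is split. The form therefore comes from a torsor under $\mathrm{GO}_6^+$, the identity component of the similitude group $\mathrm{GO}_6$ of the hyperbolic form of rank $6$. The action of $\mathrm{GL}_4$ on $\Lambda^2F^4$ gives a central extension
\[
1\to\mu_2\to\mathrm{GL}_4\to\mathrm{GO}_6^+\to1.
\]
We define $b$ to be the coboundary of the torsor.

In (1), the form $Q_t$ contains two hyperbolic planes and has trivial signed discriminant, so it is hyperbolic. Since $\mathrm{GO}_6(\Omega)$ meets both components of $\mathrm{GO}_6$, the $\mathrm{GO}_6^+$-torsor is trivial over $\Omega$. This proves (1).

Over $\overline{F}$, the bundle $\mathcal{E}$ is the orthogonal sum of the line bundles $L_i=P_i\boxtimes\OO(W_i)$. Write it as $L_1\otimes\mathcal{E}_0$. Then $\mathcal{E}_0$ is an orthogonal sum of line bundles with trivial square, whose classes in $H^1(\overline{B}\times\overline{C},\Z/2)$ are
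\[
x_i=\omega e_i\otimes1+1\otimes e_i,\qquad\textstyle\sum_ix_i=0.
\]
The multiplication map $\mathbb{G}_m\times\mathrm{SL}_4\to\mathrm{GL}_4$ lies over $\mathbb{G}_m\times\mathrm{SO}_6\to\mathrm{GO}_6^+$, through the squaring map and the spin cover. Hence $\overline{b}=c(L_1)+w_2(\mathcal{E}_0)$. The Whitney formula gives $w_2(\mathcal{E}_0)=\sum_{i<j}x_i\cup x_j$ (see \cite[Section~1]{EKV93}). By Lemma~\ref{lem:omega},
\[
\sum_{i<j}x_i\cup x_j=[\mathrm{pt}]\otimes1+\sum_{i\neq j}\omega e_i\otimes e_j=[\mathrm{pt}]\otimes1+\sum_i\omega e_i\otimes e_i.
\]
Finally $c(L_1)=1\otimes[\mathrm{pt}]$, because $P_1$ has degree $0$.
\end{proof}

\begin{proposition}\label{prop:obstruction}
The threefold $X$ has index $4$ over $K$.
\end{proposition}

\begin{proof}
Suppose not. By Lemma~\ref{lem:basic}, there are an extension $K'/K$ of odd degree $d$ and a point $t\in\PP^1(K')$ such that $Q_t=0$ contains a $K'$-line. By Lemma~\ref{lem:even}, $t$ is not a root of $f$.

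Let $B'$ be the smooth projective $F$-curve with function field $K'$. Its direct image in $B\times\PP^1$ is a divisor of class $L\boxtimes\OO(d)$, for some line bundle $L$ on $B$. By Lemma~\ref{lem:even}, $\lambda:=c(L)$ lies in $H^1(F,M)$. The curve $B'\times_{\PP^1}C$ is a generically \'etale double cover of $B'$. Let $D$ be its normalisation and $\phi\colon D\to B\times C$ the natural map. By flat base change, $\phi_*D$ has class $L\boxtimes K_C^{\otimes d}$.

By Lemma~\ref{lem:b}(1), $\phi^*b$ vanishes at the generic points of $D$. As $D$ is regular, its image in $\Br D$ is zero. The Kummer sequence gives a divisor $Z$ on $D$ with $\phi^*b=c(Z)$. Write $p_B,p_C$ for the projections of $B\times C$. By the projection formula, the zero-cycle $\phi_*Z$ has class
\begin{equation}\label{eq:class}
b\cup(p_B^*\lambda+p_C^*\Theta)\in H^4(B\times C,\Z/2).
\end{equation}

We push this class forward to each factor. By Lemma~\ref{lem:b}(2), we have $p_{B*}b=1$ and $p_{C*}b=1$. The operators
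\[
x\mapsto p_{B*}(b\cup p_C^*x),\qquad x\mapsto p_{C*}(b\cup p_B^*x)
\]
come from morphisms between $R\Gamma(\overline{C},\Z/2)$ and $R\Gamma(\overline{B},\Z/2)$ in the derived category of Galois modules. So they respect \eqref{eq:HS}, and on $H^1(F,M)$ they are induced by their action on $M$. By Lemma~\ref{lem:b}(2), these actions are
\[
m\mapsto\sum_i\langle e_i,m\rangle\,\omega e_i,\qquad m\mapsto\sum_i\langle\omega e_i,m\rangle\, e_i.
\]
Both equal $\omega$, by Lemma~\ref{lem:omega}. Let $Z_B$ and $Z_C$ be the direct images of the zero-cycle $Z$ on $B$ and $C$. From \eqref{eq:class} we obtain
\[
c(Z_B)=\lambda+\omega\Theta,\qquad c(Z_C)=\omega\lambda+\Theta,
\]
and hence
\begin{equation}\label{eq:final}
\omega\, c(Z_B)+c(Z_C)=\omega\Theta.
\end{equation}

On the other hand, $Z_B$ and $Z_C$ have the same degree, which is an even number $2r$ by Lemma~\ref{lem:even}. So $c(Z_B)=r\Theta+\kappa_B(Z_B-rK_B)$, and similarly for $C$. The left side of \eqref{eq:final} therefore lies in $r\omega^2\Theta+R(F)$. This contradicts \eqref{eq:cons}.
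\end{proof}

\subsection{Existence of \texorpdfstring{$B$ and $C$}{B and C}}
It remains to satisfy \eqref{eq:cond} over the function field of a curve. We first restate the conditions in terms of torsors, over an arbitrary field $F$. Put
\[
A:=(J_B\times J_C)/\{(m,\omega m):m\in M\}.
\]
Multiplication by $2$ induces an isogeny $A\to J_B\times J_C$. We identify its kernel with $M$ by $(m,m')\mapsto\omega m+m'$. The connecting map is then $\omega\kappa_B+\kappa_C$, so $R(F)$ is the kernel of $H^1(F,M)\to H^1(F,A)$.

Let $T$ be the $A$-torsor induced by $\Theta$, and let $T'$ be the $J_B$-torsor induced by $\omega\Theta$. Both classes are killed by $2$. The conditions \eqref{eq:cond} say that
\[
T'(F)\neq\varnothing,\qquad T(F)=\varnothing.
\]

Let $k_0$ be the algebraic closure of a prime field. Take $\theta_1,\dots,\theta_6,\gamma,\delta$ to be indeterminates, and put
\[
F_0=k_0(\theta_1,\dots,\theta_6)^\Delta,\qquad F_1=F_0(\gamma,\delta),\qquad F_2=F_1(T').
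\]

\begin{lemma}\label{lem:generic}
The conditions \eqref{eq:cond} hold over $F_2$, and $A(F_2)$ has no non-zero torsion point of odd order.
\end{lemma}

\begin{proof}
Let $J/F_0$ be the Jacobian of $y^2=f(t)$. A point of $J_B(F_1)$ is a point of $J(F_0(\sqrt\gamma,\delta))$ negated by $\sqrt\gamma\mapsto-\sqrt\gamma$. This field is purely transcendental over $F_0$, so the point lies in $J(F_0)$ and is $2$-torsion. The same holds for $J_C(F_1)$. Thus $A(F_1)$ is a finite $2$-group. As $F_1$ is algebraically closed in $F_2$, the last assertion follows.

Next we show that neither $\Theta$ nor $\omega\Theta$ lies in $R(F_1)$. The cocycle $\sigma\mapsto e_{\sigma(1)}$ is non-zero, but vanishes on $(34)(56)$. Every vector fixed by $(34)(56)$ is fixed by $\Delta$, so the cocycle is not a coboundary. Thus $\Theta$ and $\omega\Theta$ are non-zero. Both vanish over $\overline{F}_0(\gamma,\delta)$. Over this field $J[4]$ is constant, so for $m,m'\in M^\Delta$ the class $\omega\kappa_B(m)+\kappa_C(m')$ becomes the homomorphism $\chi_\gamma\,\omega m+\chi_\delta\, m'$. Here $\chi_\gamma$ and $\chi_\delta$ are the quadratic characters of $\gamma$ and $\delta$, with values in $\Z/2$. They are independent, so no non-zero element of $R(F_1)$ vanishes over $\overline{F}_0(\gamma,\delta)$. This proves the claim.

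The generic point of $T'$ is an $F_2$-point. Suppose that $T(F_2)\neq\varnothing$ too. We get a rational map $T'\dashrightarrow T$ over $F_1$. Such a map is a morphism, equivariant for a homomorphism $\psi\colon J_B\to A$, and so $[T]=\psi_*[T']$.

The generic genus $2$ Jacobian has geometric endomorphism ring $\Z$, since its geometric monodromy group is $\mathrm{Sp}_4$ \cite[Section~10.1]{KS99}. As $\gamma\delta$ is not a square, there is no non-zero homomorphism over $F_1$ from $J_B$ to $A/J_B\cong J_C$. Hence $\psi$ is an integer multiple of the inclusion $J_B\subset A$. This inclusion induces $\omega$ on $M$, so it sends $[T']$ to the image of $\omega^2\Theta$. Therefore $R(F_1)$ contains $\Theta$ or $\Theta+\omega^2\Theta=\omega\Theta$, a contradiction.
\end{proof}

We now restrict to a curve. The degeneration argument below is due to Graber, Harris, Mazur and Starr \cite{GHMS05} and Graber and Starr \cite{GS13}. We give it in the case that we need.

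\begin{proposition}\label{prop:curve}
Let $k$ be an algebraically closed field of infinite transcendence degree over $k_0$. There are a finite extension $F$ of $k(s)$ and data $f,\gamma,\delta$ over $F$ satisfying \eqref{eq:cond}.
\end{proposition}

\begin{proof}
Choose a dense open subset $S\subset\A^r_{k_0}$ and a connected finite \'etale cover $S'\to S$ with function field $F_2$. We shrink $S$ so that $B$, $C$, the $\Delta$-torsor numbering the roots of $f$, and a point of $T'$ all extend smoothly over $S'$. Weil restriction of $A$ and $T$ gives an abelian scheme $\mathcal{A}\to S$ and an $\mathcal{A}$-torsor $\mathcal{T}$ killed by $2$. By Lemma~\ref{lem:generic}, $\mathcal{T}$ has no $k_0(S)$-point.

We first record a rigidity property. Let $\Lambda\subset\A^r$ be a generic line, and let $k_\Lambda$ be the algebraic closure of its field of definition. Fix an odd prime $\ell\neq\operatorname{char}k$. By Lemma~\ref{lem:generic}, $\mathcal{A}[\ell]\to S$ has no non-zero section. By Bertini's irreducibility theorem \cite[Chapter~I, \S6]{Jou83}, its connected components stay connected over $\Lambda\cap S$, so it has no non-zero section there either. Hence $\mathcal{A}|_\Lambda$ receives no non-zero homomorphism from a constant abelian variety. By the Lang--N\'eron theorem \cite{Con06}, its sections form a finitely generated group over any extension of $k_\Lambda$, and so cannot move in a family. Consequently every section of $\mathcal{T}|_\Lambda$ over an extension of $k_\Lambda$ is defined over $k_\Lambda$. In particular, such a section is determined by its value at a point of $\Lambda$ that is generic over $k_\Lambda$.

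Choose $x,v,w\in k^r$ and $\pi\in k$ whose $3r+1$ coordinates are algebraically independent over $k_0$. We claim that $\mathcal{T}$ has no $k(s)$-point above
\begin{equation}\label{eq:conic}
x+sv+\pi s^{-1}w\in S(k(s)).
\end{equation}
The claim implies the proposition. Indeed, the fibre of $S'$ over \eqref{eq:conic} is the spectrum of a product of finite extensions of $k(s)$. The torsor $T'$ has a point over each of them, and by the claim $T$ has no point over one of them.

Suppose the claim is false, and let $\Omega$ be the algebraic closure of $k_0(x,v,w)$. After specialising constants, we may assume that the point is defined over $\Omega'(s)$ with $\Omega'/\Omega(\pi)$ finite. Let $\OO\subset\Omega'$ be a discrete valuation ring above $\pi=0$. Map
\[
\Spec\OO[s,s']/(ss'-\pi)
\]
to $\A^r$ by $x+sv+s'w$. Its special fibre is the union of the lines $\Lambda_v$ and $\Lambda_w$ through $x$ with directions $v$ and $w$. Resolving the singularity inserts a chain of rational curves between them, all mapped to $x$.

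A rational section of an abelian scheme over a regular base is everywhere defined \cite[8.4, Corollary~6]{BLR90}, and the same holds for torsors by \'etale descent. So our point extends to a section of $\mathcal{T}$ over the preimage of $S$ in the resolution. It is constant on the chain, since the fibre $\mathcal{T}_x$ contains no rational curve. We obtain sections $\sigma_v$ and $\sigma_w$ over $\Lambda_v\cap S$ and $\Lambda_w\cap S$, with a common value $\tau$ at $x$.

By rigidity, $\tau$ is defined over both $\overline{k_0(x,v)}$ and $\overline{k_0(x,w)}$, and hence over $k':=\overline{k_0(x)}$. The point $x$ is generic on $\Lambda_v$, so $\sigma_v$ is the only section over $\Lambda_v\cap S$ with value $\tau$ at $x$. It is therefore fixed by all automorphisms of $\overline{k'(v)}$ over $k'(v)$. Thus $\mathcal{T}$ has a point above $z=x+sv$ over a finite purely inseparable extension of $k'(v,s)=k'(s)(z)$. This extension has odd degree and $\mathcal{T}$ is killed by $2$, so $\mathcal{T}$ has a point over $k'(s)(z)$ itself. But $z$ is a generic point of $S$ over $k'(s)$. Specialising constants from $k'(s)$ to $k_0$ gives a $k_0(S)$-point of $\mathcal{T}$, a contradiction.
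\end{proof}

\section{Proofs of Theorems~\ref{thm:surfaces} and~\ref{thm:threefolds}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
Let $p$ be the characteristic of $k$ if this is positive, and any prime otherwise. By the extension theorem for places, $k$ has a valuation ring $\OO$ with residue field $\Fpb$. Lift the two equations of the fourfold in Proposition~\ref{prop:Fp} to $\OO$. Let $X/k(x,y)$ be the generic fibre of the resulting family over $\PP^2_k$.

The Gauss valuation on $k(x,y)$ has residue field $\Fpb(x,y)$, and $X$ reduces to a quartic del Pezzo surface of index $4$. So $X$ is a quartic del Pezzo surface, and it has index $4$ by Lemma~\ref{lem:special}. The two closed fibres in Proposition~\ref{prop:Fp} lift to fibres with different invariants $\mu$. Hence $\mu(X)$ is a non-constant rational map on $\PP^2_k$. The surfaces $g^*X$, for $g\in\mathrm{PGL}_3(k)$, all have index $4$, and their invariants $\mu(X)\circ g$ form an infinite set. So they fall into infinitely many isomorphism classes over any extension of $k(x,y)$.

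By Lemma~\ref{lem:basic}(2), it now suffices to show that $K$ has odd degree over a purely transcendental subfield $k(x_1,\dots,x_r)$. Take a projective model of $K/k$, of dimension $r$ and degree $e$. If $e$ is odd, use a general linear projection to $\PP^r$. If $e$ is even, blow up a smooth point. The hyperplanes through that point give a base point free linear system with top self-intersection $e-1$, and $r+1$ general members define a morphism to $\PP^r$ of degree $e-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threefolds}]
Take $F,f,\gamma,\delta$ from Proposition~\ref{prop:curve}. The perfect closure $F^{\mathrm{perf}}$ is a $C_1$ field. It is a union of extensions of odd degree and $T$ is killed by $2$, so \eqref{eq:cond} still holds over it. Proposition~\ref{prop:obstruction} gives a smooth complete intersection of two quadrics $X\subset\PP^5$ of index $4$ over $F^{\mathrm{perf}}(B)$. Its equations are defined over $F'(B)$ for some finite subextension $F'/F$, and it has index $4$ over that field as well. Finally, $F'(B)$ is the function field of a surface over $k$.
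\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:range}]
Clearly (1) implies (2). The threefold of Theorem~\ref{thm:threefolds} and its general linear sections have index $4$, so (2) implies (3). Now let $n\geq6$, and let $Q$ be any form in the pencil. Over a $C_2$ field it has a non-zero isotropic vector $v$. The induced form on $v^\perp/\langle v\rangle$ has at least five variables, so it is isotropic too. Hence the quadric $Q=0$ contains a line, and Lemma~\ref{lem:basic}(1) gives (1).
\end{proof}

\section{How the examples were chosen}\label{sec:choice}

For a fourfold of bidegrees $(d_1,2)$ and $(d_2,2)$, the calculation in Lemma~\ref{lem:numerical} gives $Z\cdot Z\in\Z+(j^2-d_1d_2)/4$ for some integer $j$. This is a contradiction when $d_1d_2\equiv2,3\bmod4$. It uses only intersection numbers, which is why characteristic $2$ needs no separate treatment. Over $\Fpb$ we also need $\dim V$ to be even, since an orthogonal transformation in odd dimension has an eigenvalue $\pm1$. The calculation in Lemma~\ref{lem:infinite} shows that this means $d_1d_2$ is odd. The smallest choice is $(d_1,d_2)=(1,3)$.

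For $n=5$ the relevant cycles no longer lie in the middle cohomology of the total space, so we used a special family instead. The proof of Proposition~\ref{prop:obstruction} needs a Galois group that fixes no theta characteristic. It also needs an equivariant endomorphism of $M$ that produces the term $[\mathrm{pt}]\otimes1$ in $\overline{b}$, and the identity does not. Both requirements are met by making $M$ a plane over $\F_4=\F_2[\omega]$, with $\Delta$ a Sylow $2$-subgroup of $\mathrm{SL}_2(\F_4)$.

In contrast to Theorem~\ref{thm:surfaces}, this construction does not let us prescribe the field. We do not know whether threefolds of index $4$ exist over $k(x,y)$, over function fields of surfaces over $\Fpb$, or over $C_2$ fields of characteristic $2$.

\end{document}
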